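\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod-}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\ho}{Ho}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\pp}{\mathbin{\Box}}

\begin{document}

\title{Self-contained categories and the Eilenberg-Watts theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hovey calls a monoidal model category \textbf{homotopically self-contained} if the Eilenberg-Watts theorem holds in it up to homotopy, and he proved that six standard model categories have this property. We give a necessary and sufficient condition. All models of a presentably symmetric monoidal $\infty$-category $\cat{V}$ are homotopically self-contained if and only if every monoidal transformation between colimit-preserving symmetric monoidal functors out of $\cat{V}$ is invertible. This is also equivalent to the linearity of all colimit-preserving lax $\cat{V}$-linear functors. We prove a corresponding criterion for an individual model category, which answers, in the locally presentable case, Hovey's question of when an ordinary closed symmetric monoidal category is self-contained. In these settings the right half of Hovey's condition implies the left half. An equivariant example shows that the converse fails, and that the condition is not invariant under Quillen equivalence.
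\end{abstract}

\maketitle

\section*{Introduction}

This paper determines where the Eilenberg-Watts theorem is true. For rings $R$ and $R'$, that theorem~\cite{eilenberg,watts} identifies the additive left adjoints $\Mod R\to\Mod R'$ as tensor products with bimodules. Its contravariant form identifies the additive left adjoints $\Mod R\to(\Mod R')^{\op}$ as Hom functors. Hovey~\cite{hovey} observed that one can ask for the same conclusions with abelian groups replaced by any closed symmetric monoidal category or, up to homotopy, by any monoidal model category. We start by recalling his definition.

The word ``monoidal'' will always mean symmetric monoidal, and monoidal functors are strong unless we call them lax. Throughout, $\cat{M}$ is a closed monoidal model category with unit $S$, satisfying the unit axiom of~\cite[Definition~4.2.6]{hovey-model}. As in~\cite[Definition~3.2]{hovey}, we assume it is strongly cofibrantly generated. In particular, for every monoid $E$, the category $\Mod E$ of right modules has a model structure whose weak equivalences and fibrations are created in $\cat{M}$. An $E$-$E'$-bimodule $N$ that is cofibrant over $E'$ gives a left Quillen functor $T_N=-\otimes_E N\colon\Mod E\to\Mod E'$. A fibrant $E\otimes E'$-module $N$ gives a left Quillen functor $S_N=\Hom_E(-,N)\colon\Mod E\to(\Mod E')^{\op}$. We use the notations $T_N$ and $S_N$ only for such $N$.

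\begin{definition}[Hovey]\label{defn-self}
The model category $\cat{M}$ is \textbf{homotopically left self-contained} if every left Quillen $\cat{M}$-functor $F\colon\Mod E\to\Mod E'$ has $LF\cong LT_N$ for some $N$. It is \textbf{homotopically right self-contained} if every left Quillen $\cat{M}$-functor $F\colon\Mod E\to(\Mod E')^{\op}$ has $LF\cong LS_N$ for some $N$. It is \textbf{homotopically self-contained} if both conditions hold. When the weak equivalences are the isomorphisms, we omit the word ``homotopically''.
\end{definition}

The isomorphisms here are arbitrary natural isomorphisms of functors between homotopy categories. The main theorem of~\cite{hovey} says that topological spaces, simplicial sets, chain complexes of abelian groups, symmetric spectra, orthogonal spectra and $S$-modules are homotopically self-contained. We replace this list by a characterization, in terms of a condition that mentions neither modules nor enriched functors.

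\begin{definition}\label{defn-groupoidal}
A presentably monoidal $\infty$-category $\cat{V}$ is \textbf{groupoidal} if every monoidal transformation $\theta\colon f\to g$ between colimit-preserving monoidal functors $\cat{V}\to\cat{W}$ is invertible. Here $\cat{W}$ is any monoidal $\infty$-category with small colimits that are preserved by $\otimes$ in each variable.
\end{definition}

We will see that presentable $\cat{W}$ suffice. We call $\cat{M}$ a \textbf{model} of $\cat{V}$ if its underlying monoidal $\infty$-category $\cat{M}_\infty$ is equivalent to $\cat{V}$. Our main result is proved in Section~\ref{sec-EW}.

\begin{theorem}\label{thm-main}
For a presentably monoidal $\infty$-category $\cat{V}$, the following are equivalent.
\begin{enumerate}
\item $\cat{V}$ is groupoidal.
\item Every model of $\cat{V}$ is homotopically self-contained.
\item Every model of $\cat{V}$ is homotopically right self-contained.
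\item Every colimit-preserving lax $\cat{V}$-linear functor between presentable $\cat{V}$-modules is linear.
\end{enumerate}
\end{theorem}

There is no stability, compactness or dualizability hypothesis. Hovey's six examples follow at once, since a monoidal transformation is invertible on dualizable objects. The theorem also applies to parametrized spaces and spectra over any base, which need not be generated by dualizable objects.

We can also decide whether one given model category is homotopically self-contained. Recall that a model category is \textbf{tractable} if it is combinatorial and has sets of generating cofibrations and trivial cofibrations with cofibrant domains. The monoidal cofibration categories appearing below are defined in Section~\ref{sec-model}. They include all combinatorial monoidal model categories with cofibrant unit.

\begin{theorem}\label{thm-fixed}
If $\cat{M}$ is tractable and its unit is cofibrant, the following are equivalent.
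\begin{enumerate}
\item $\cat{M}$ is homotopically self-contained.
\item $\cat{M}$ is homotopically right self-contained.
\item Every monoidal transformation between monoidal left Quillen functors from $\cat{M}$ to a monoidal cofibration category is a weak equivalence on cofibrant objects.
\item For every left Quillen $\cat{M}$-functor $F$ between $\cat{M}$-model categories, the structure map $K\otimes FX\to F(K\otimes X)$ is a weak equivalence for all cofibrant $K$ and $X$.
\end{enumerate}
\end{theorem}

The introduction of~\cite{hovey} raises the problem of determining which ordinary closed monoidal categories are self-contained. Theorem~\ref{thm-fixed} solves it for locally presentable ones.

\begin{corollary}\label{cor-strict}
A locally presentable closed monoidal category is self-contained if and only if it is right self-contained, if and only if every monoidal transformation between colimit-preserving monoidal functors from it to another such category is invertible.
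\end{corollary}

One might hope to replace ``every model'' by ``some model'' in Theorem~\ref{thm-main}, or ``right'' by ``left'' in these three results. Neither is possible, as we show in Section~\ref{sec-examples}.

\begin{theorem}\label{thm-sharp}
Let $G$ be a group of prime order. The category of $G$-simplicial sets, with the fixed point model structure, is homotopically self-contained. The Quillen equivalent category of simplicial presheaves on the orbit category of $G$, with the injective model structure, is homotopically left self-contained but not homotopically right self-contained. Likewise, presheaves of sets on the orbit category are left but not right self-contained. All three categories carry the cartesian product.
\end{theorem}

The proofs compare two kinds of maps. A monoidal transformation $\theta\colon f\to g$ makes $g$ into an enriched functor, with structure map $\theta_K\otimes gX$. In the other direction, there is a monoidal category, the cylinder, that carries a universal $\theta$, and the structure map of every enriched functor is an image of this $\theta$. The necessity of our condition takes two further ideas. An infinite shift converts the arbitrary isomorphisms of Definition~\ref{defn-self} into information about the structure map. And every $\cat{V}$ has a model in which the universal $\theta$ exists at the point-set level.

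Let us compare this with earlier work. For functors already known to preserve tensors, the Eilenberg-Watts theorem holds very generally; see \cite[Theorem~2.3]{hovey}, \cite[Theorem~4.8.4.1]{HA} and~\cite{arkor-mcdermott,lee-park}. The issue here is when tensors are preserved automatically. Gaitsgory and Rozenblyum proved condition~(4) of Theorem~\ref{thm-main} for rigid stable categories~\cite[Chapter~1, Section~9]{GR}. It is enough that the multiplication have a colimit-preserving bilinear right adjoint~\cite[Appendix~A]{beraldo-chen}, as in the locally rigid categories of~\cite{AGKRRV,ramzi}. The closest converse we know is due to L\'opez Franco~\cite{lopez-franco}. He showed that a pseudomonoid whose unit and multiplication have right adjoints is left autonomous exactly when the theorem of Hopf modules holds for it; his Hopf modules play the role of our lax linear functors. We assume no such adjoints, and without them duality is no longer the right criterion (Theorem~\ref{thm-diagrams}).

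Conditions like Definition~\ref{defn-groupoidal} are familiar elsewhere. It is the analogue of Isbell's notion of an unordered locale~\cite[III.1]{johnstone}, and invertibility of $2$-cells is known for Frobenius objects~\cite{walters-wood} and rigid algebras~\cite{neuhauser}. The cylinder is built from Lurie's monoidal envelope. Its use here was suggested by Thomason's mapping cylinders~\cite{thomason} and by the way Pastro and Street encode Tambara modules as presheaves~\cite{pastro-street}.

We leave two questions open. We do not characterize the left half of Definition~\ref{defn-self} by itself, and we do not know whether model categories suffice as targets in Theorem~\ref{thm-fixed}(3).

\tableofcontents

\section{$\cat{M}$-functors}\label{sec-functors}

In this section we translate Definition~\ref{defn-self} into a statement about structure maps. An \textbf{$\cat{M}$-model category} is a model category with a closed action of $\cat{M}$ that is a Quillen bifunctor, such that $QS\otimes X\to X$ is a weak equivalence for cofibrant $X$. Here $Q$ denotes cofibrant replacement. An \textbf{$\cat{M}$-functor} $F\colon\cat{C}\to\cat{D}$ between such categories is a functor with a natural, unital and associative structure map
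\[
\sigma_{K,X}\colon K\otimes FX\to F(K\otimes X).
\]
We call $F$ \textbf{homotopically strict} if $\sigma_{K,X}$ is a weak equivalence for all cofibrant $K$ and $X$. To treat both variances at once, we let $K$ act on $(\Mod E')^{\op}$ by $\Hom(K,-)$.

\begin{lemma}\label{lem-extended}
Let $\tau$ be a natural transformation between left Quillen functors out of $\Mod E$. If $\tau_{K\otimes E}$ is a weak equivalence for all cofibrant $K\in\cat{M}$, then $\tau_X$ is a weak equivalence for all cofibrant $X\in\Mod E$.
\end{lemma}

\begin{proof}
A transformation of left Quillen functors is a weak equivalence on cofibrant objects if and only if the conjugate transformation of right adjoints is a weak equivalence on fibrant objects. Indeed, their derived transformations are again conjugate~\cite[Section~1.4]{hovey-model}. Let $\rho$ be the conjugate of $\tau$, and $U\colon\Mod E\to\cat{M}$ the forgetful functor. The conjugate of $\tau_{-\otimes E}$ is $U\rho$, and $U$ reflects weak equivalences.
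\end{proof}

Applying the lemma to $QS\otimes X\to X$ gives the unit axiom for $\Mod E$, and passing to conjugates gives it for $(\Mod E)^{\op}$. Together with~\cite[Proposition~3.4]{hovey}, this shows that both are $\cat{M}$-model categories. The next result is a variant of the criteria in~\cite[Section~5]{hovey}.

\begin{proposition}\label{prop-bimodule}
Let $\cat{D}$ be $\Mod E'$ or $(\Mod E')^{\op}$, and let $F\colon\Mod E\to\cat{D}$ be a homotopically strict left Quillen $\cat{M}$-functor. Put $N=F(QS\otimes E)$. Then $LF\cong LT_N$ in the first case, and $LF\cong LS_N$ in the second.
\end{proposition}

\begin{proof}
The functor $F'=F(QS\otimes-)$ is a left Quillen $\cat{M}$-functor, and $F'\to F$ is a weak equivalence on cofibrant objects. The object $N=F'E$ is cofibrant in $\cat{D}$. By \cite[Proposition~1.1]{hovey}, $N$ is a bimodule (resp.\ an $E\otimes E'$-module), and there is a natural map $\tau$ in $\cat{D}$ from $T_N$ (resp.\ $S_N$) to $F'$. At $K\otimes E$, this is the structure map $K\otimes F'E\to F'(K\otimes E)$, which is $\sigma_{K,QS\otimes E}$ up to a symmetry isomorphism. Now apply Lemma~\ref{lem-extended}.
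\end{proof}

The converse is less formal, because an isomorphism $LF\cong LS_N$ need not have anything to do with $\sigma$. We get around this by encoding $\sigma$ in a module structure.

\begin{proposition}\label{prop-shift}
Suppose $\cat{M}$ is locally presentable and homotopically right self-contained, with cofibrant unit. If $F\colon\cat{M}\to\cat{M}^{\op}$ is a left Quillen $\cat{M}$-functor, then the structure map $\tau_K\colon FK\to\Hom(K,FS)$ is a weak equivalence for all cofibrant $K$.
\end{proposition}

\begin{proof}
We write all maps in $\cat{M}$. The functor $F'=\Hom(-,FS)$ is also a left Quillen $\cat{M}$-functor, and $\tau\colon F\to F'$ is $\cat{M}$-natural by the associativity of $\sigma$. Put $F_n=F$ for $n<0$ and $F_n=F'$ for $n\geq0$, and let
\[
\Phi=\prod_{n\in\mathbb{Z}}F_n .
\]
The maps $F_n\to F_{n+1}$, given by $\tau$ for $n=-1$ and by the identity otherwise, define an $\cat{M}$-natural endomorphism $t$ of $\Phi$.

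A module over the monoid $E'=\coprod_{n\geq0}S$ is an object with an endomorphism. So $(\Phi,t)$ is an $\cat{M}$-functor $\cat{M}\to(\Mod E')^{\op}$. It preserves colimits, and hence is a left adjoint since $\cat{M}$ is locally presentable. It is left Quillen because fibrations and trivial fibrations are closed under products. Therefore $L\Phi\cong LS_N$ for some fibrant $E'$-module $N$.

The property that $t$ acts by a weak equivalence is invariant under isomorphism in $\ho\Mod E'$. It holds for $\Phi S$, since $\tau_S$ is an isomorphism. So it holds for $N$, then for $\Hom(K,N)$, and then for $\Phi K$. After reindexing, the endomorphism $t$ of $\Phi K$ is
\[
\tau_K\times1_R\colon FK\times R\to F'K\times R,\qquad R=\prod_{n\neq-1}F_nK .
\]
These are products of fibrant objects, so they are also products in $\ho\cat{M}$.

Finally, the hypothesis applied to $F$ itself gives some isomorphism $F'K\cong FK$ in $\ho\cat{M}$. Hence there is a map $\rho\colon F'K\to R$ in $\ho\cat{M}$. The maps $(1,\rho\tau_K)$ and $(1,\rho)$, together with the projections, exhibit $\tau_K$ as a retract of the isomorphism $\tau_K\times1_R$ in $\ho\cat{M}$.
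\end{proof}

\section{The cylinder of a monoidal category}\label{sec-cylinder}

We now construct the universal monoidal transformation, and show that it accounts for the structure map of every enriched functor.

Let $\cat{A}$ be a monoidal $\infty$-category with unit $S$. Its \textbf{envelope} $\Env\cat{A}$ has as objects the finite families $x=(x_i)_{i\in P}$ of objects of $\cat{A}$. A map from $x$ to $(y_j)_{j\in P'}$ consists of a function $u\colon P\to P'$ and maps $\bigotimes_{u(i)=j}x_i\to y_j$. The tensor product is concatenation. The \textbf{cylinder} $\Cyl\cat{A}$ is defined in the same way, except that each entry carries a label $0$ or $1$, and $u$ may not decrease labels. Formally, these are the monoidal envelopes~\cite[Section~2.2.4]{HA} of the $\infty$-operad $\cat{A}^{\otimes}$ and of its product with the cocartesian operad $[1]^{\amalg}$. Both are ordinary categories if $\cat{A}$ is.

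Write $(K)_0$ and $(K)_1$ for the families with the single entry $K$, and
\[
\theta_K\colon(K)_0\to(K)_1
\]
for the map given by the identity of $K$. We use the following universal properties, from \cite[Proposition~2.2.4.9 and Theorem~2.4.3.18]{HA}. Monoidal functors $\Env\cat{A}\to\cat{W}$ correspond to lax monoidal functors $\cat{A}\to\cat{W}$. Monoidal functors $\Cyl\cat{A}\to\cat{W}$ correspond, by restriction to $\theta$, to monoidal transformations between lax monoidal functors $\cat{A}\to\cat{W}$.

Put $\langle L,K\rangle=(L)_0\otimes(K)_1$. For $x\in\Cyl\cat{A}$, let $x^0$ and $x^1$ be the tensor products in $\cat{A}$ of the entries with label $0$ and $1$. There is an evident \textbf{merging map} $x\to\langle x^0,x^1\rangle$.

Suppose now that $\cat{A}$ is small, and give presheaves the Day convolution product. A reflective subcategory of presheaves that is stable under the operations $B\mapsto B(z\otimes-)$ is stable under all internal Homs into its objects. It is therefore a monoidal localization, by \cite{day} or \cite[Proposition~2.2.1.9]{HA}. Fix a set $\Sigma$ of maps in $\PSh(\cat{A})$ whose local objects have this stability property, and let $\overline{\cat{A}}$ be the resulting localization. Call a presheaf $B$ on $\Cyl\cat{A}$ \textbf{admissible} if it inverts the merging maps, and $B\langle-,K\rangle$ and $B\langle L,-\rangle$ are $\Sigma$-local for all $K$ and $L$.

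\begin{proposition}\label{prop-admissible}
The admissible presheaves form a presentable monoidal localization $\cat{P}$ of $\PSh(\Cyl\cat{A})$. The maps $\theta_K$ extend to a monoidal transformation $\theta\colon f\to g$ between colimit-preserving monoidal functors $\overline{\cat{A}}\to\cat{P}$. When $\cat{A}$ is an ordinary category, the same holds for presheaves of sets.
\end{proposition}

\begin{proof}
Admissibility is locality with respect to a set of maps: the merging maps, and the left Kan extensions of $\Sigma$ along the functors $\langle-,K\rangle$ and $\langle L,-\rangle$. If $B$ is admissible, merging gives equivalences
\[
B(z\otimes x)\simeq B\langle z^0\otimes x^0,z^1\otimes x^1\rangle,
\]
so $B(z\otimes-)$ is admissible too. This proves the first claim.

The monoidal functor $\Cyl\cat{A}\to\cat{P}$ corresponds to a transformation $\theta\colon f\to g$ of lax monoidal functors $\cat{A}\to\cat{P}$. Their structure maps come from the maps $(K)_\epsilon\otimes(K')_\epsilon\to(K\otimes K')_\epsilon$ and $\emptyset\to(S)_\epsilon$. Composing one of these with the merging map of its target gives the merging map of its source. So $f$ and $g$ are strong. Thus $f$, $g$ and $\theta$ extend by colimits to $\PSh(\cat{A})$. The right adjoints of $f$ and $g$ take $B$ to $B\langle-,S\rangle$ and $B\langle S,-\rangle$. These are $\Sigma$-local, so $f$, $g$ and $\theta$ descend to $\overline{\cat{A}}$.
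\end{proof}

We encode an $\cat{A}$-module $\cat{D}$ as an $\infty$-operad over the two-colored operad for a commutative algebra and a module. Its colors are the objects of $\cat{A}$ and of $\cat{D}$, and its operations $(L_1,\dots,L_n;Y)\to Y'$ are the maps $L_1\otimes\dots\otimes L_n\otimes Y\to Y'$. A \textbf{lax linear functor} is a map of such operads over the two-colored operad that is the identity on $\cat{A}$. It is \textbf{linear} if its structure maps $\sigma_{K,X}$ are invertible. For ordinary categories, a lax linear functor is just a functor with a natural, unital and associative $\sigma$.

\begin{proposition}\label{prop-H}
Let $F\colon\cat{C}\to\cat{D}$ be lax $\cat{A}$-linear and $X\in\cat{C}$. There is a functor $H_X\colon\Cyl\cat{A}\to\cat{D}$ that inverts the merging maps, takes $\theta_K$ to $\sigma_{K,X}$, and satisfies
\[
H_X\langle L,K\rangle\simeq L\otimes F(K\otimes X)
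\]
naturally in $L$ and $K$. For ordinary categories, there are also isomorphisms, natural in $x$,
\begin{equation}\label{eq-H}
H_X((L)_0\otimes x)\cong L\otimes H_X(x),\qquad H_X((K)_1\otimes x)\cong H_{K\otimes X}(x).
\end{equation}
\end{proposition}

\begin{proof}
First take ordinary categories, and set $H_X(x)=x^0\otimes F(x^1\otimes X)$. Given a map $x\to y$, write $x^0\cong a\otimes b$, where $a$ and $b$ collect the entries sent to entries of label $0$ and $1$ respectively. The map supplies $a\to y^0$ and $b\otimes x^1\to y^1$, and we send it to
\[
a\otimes b\otimes F(x^1\otimes X)\xrightarrow{a\otimes\sigma}a\otimes F(b\otimes x^1\otimes X)\to y^0\otimes F(y^1\otimes X).
\]
This respects identities because $\sigma$ is unital, and composition because $\sigma$ is natural and associative. All the assertions can be read off from the formula.

In general, let $\cat{T}(\cat{D})$ be the full subcategory of the envelope of the operad of $\cat{D}$ consisting of the families $(L_1,\dots,L_n;Y)$ with exactly one entry in $\cat{D}$. The inclusion $\cat{D}\to\cat{T}(\cat{D})$ has a left adjoint $m$, which tensors the entries together. For the module $\cat{A}$, the category $\cat{T}(\cat{A})$ is the full subcategory of $\Cyl\cat{A}$ on the families with exactly one entry of label $1$. This inclusion also has a left adjoint $r$, which replaces the entries of label $1$ by the single entry $x^1$. The lax linear functor $F(-\otimes X)$ induces the middle arrow in
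\[
H_X\colon\Cyl\cat{A}\xrightarrow{r}\cat{T}(\cat{A})\to\cat{T}(\cat{D})\xrightarrow{m}\cat{D}.
\]
This composite restricts to $L\otimes F(K\otimes X)$ on the objects $\langle L,K\rangle$, and on each map it is given by the formula above.
\end{proof}

\section{Monoidal model categories}\label{sec-model}

In this section we prove Theorem~\ref{thm-fixed}. We assume that $\cat{M}$ is tractable with cofibrant unit, and fix generating sets $I$ and $J$ with cofibrant domains. We also fix a cylinder object $Z$ for $S$, and write $\pp$ for the pushout product.

The targets we allow have a homotopy theory only on their cofibrant objects, in the manner of Brown~\cite{brown}.

\begin{definition}\label{defn-cofibration}
A \textbf{monoidal cofibration category} is a locally presentable closed monoidal category with a class of cofibrations, generated by a set under pushouts, transfinite compositions and retracts, and a class of weak equivalences between cofibrant objects. A trivial cofibration is a map in both classes. We require the following.
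\begin{enumerate}
\item[(a)] Isomorphisms between cofibrant objects are weak equivalences. If $vu$ and $wv$ are weak equivalences, so are $u$, $v$, $w$ and $wvu$.
\item[(b)] Trivial cofibrations are closed under transfinite composition and under pushout along maps to cofibrant objects.
\item[(c)] The unit is cofibrant. The pushout product of two cofibrations between cofibrant objects is a cofibration, and is trivial if either factor is.
\item[(d)] Every map between cofibrant objects is a cofibration followed by a weak equivalence.
\end{enumerate}
A \textbf{monoidal left Quillen functor} from $\cat{M}$ to such a category is a monoidal left adjoint that preserves cofibrations, and weak equivalences between cofibrant objects.
\end{definition}

\begin{proposition}\label{prop-necessary}
Suppose $\cat{M}$ is homotopically right self-contained. Let $\theta\colon f\to g$ be a monoidal transformation between monoidal left Quillen functors from $\cat{M}$ to a monoidal cofibration category $\cat{N}$. Then $\theta_K$ is a weak equivalence for all cofibrant $K$.
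\end{proposition}

\begin{proof}
Let $J'$ consist of the maps $f(i)\pp g(j)$ and $f(j)\pp g(i)$, for $i\in I$ and $j\in J$. These are trivial cofibrations. Call $B\in\cat{N}$ injective if $B\to*$ has the right lifting property with respect to $J'$. By the small object argument and~(b), every cofibrant object maps to an injective one by a relative $J'$-cell complex, which is a trivial cofibration.

Let $B$ be injective, and let $f^R$ and $g^R$ be the right adjoints of $f$ and $g$. Define $FX=f^R\Hom(gX,B)$, so that
\[
\cat{M}(L,FX)\cong\cat{N}(fL\otimes gX,B)\cong\cat{M}(X,g^R\Hom(fL,B)).
\]
Thus $F\colon\cat{M}\to\cat{M}^{\op}$ is a left adjoint. By injectivity, $F$ takes the maps of $I$ to fibrations and those of $J$ to trivial fibrations, so it is left Quillen. Precomposition with $fL\otimes\theta_K\otimes gX$ defines natural maps $F(K\otimes X)\to\Hom(K,FX)$. These are unital and associative because $\theta$ is monoidal, so $F$ is an $\cat{M}$-functor.

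By Proposition~\ref{prop-shift}, the map
\[
f^R\Hom(gK,B)\to f^R\Hom(fK,B)
\]
induced by $\theta_K$ is a weak equivalence of fibrant objects. Write $[Y,B]$ for the set of maps $Y\to B$ modulo homotopies $fZ\otimes Y\to B$. Taking homotopy classes of maps from $S$, we find that
\[
\theta_K^*\colon[gK,B]\to[fK,B]
\]
is a bijection for every injective $B$.

Choose relative $J'$-cell complexes $r\colon fK\to B$ and $r'\colon gK\to B'$ with $B$ and $B'$ injective. There is a map $s\colon gK\to B$ with $s\theta_K$ homotopic to $r$. There is also a map $t\colon B\to B'$ with $tr=r'\theta_K$. Then $ts\theta_K$ is homotopic to $r'\theta_K$, so $ts$ is homotopic to $r'$. For cofibrant $Y$, both inclusions $Y\to fZ\otimes Y$ are trivial cofibrations by~(c). So a map between cofibrant objects that is homotopic to a weak equivalence is a weak equivalence. Hence $s\theta_K$ and $ts$ are weak equivalences, and (a) shows that $\theta_K$ is one.
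\end{proof}

For the converse we use the cylinder. Choose a regular cardinal $\kappa$ such that $\cat{M}$ is locally $\kappa$-presentable, and the category $\cat{A}$ of $\kappa$-presentable objects is closed under $\otimes$ and contains $S$ and the domains and codomains of $I$. We work with presheaves of sets. Choose $\Sigma$ so that the local presheaves are those that take $\kappa$-small colimits in $\cat{A}$ to limits. Then $\overline{\cat{A}}\simeq\cat{M}$, and Proposition~\ref{prop-admissible} gives a monoidal transformation
\[
\theta\colon f\to g,\qquad f,g\colon\cat{M}\to\cat{P}.
\]

Let $F\colon\cat{C}\to\cat{D}$ be a left Quillen $\cat{M}$-functor and $X\in\cat{C}$. The presheaves $\cat{D}(H_X-,Y)$ are admissible, so $H_X$ extends to a colimit-preserving functor $H_X\colon\cat{P}\to\cat{D}$. Extending the identities of Proposition~\ref{prop-H} by colimits, we get natural isomorphisms
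\begin{equation}\label{eq-H1}
H_X(fL\otimes gK)\cong L\otimes F(K\otimes X),\qquad H_X(\theta_K)\cong\sigma_{K,X}
\end{equation}
for $L,K\in\cat{M}$. In the same way, \eqref{eq-H} gives
\begin{equation}\label{eq-H2}
H_X(fL\otimes-)\cong L\otimes H_X(-),\qquad H_X(gK\otimes-)\cong H_{K\otimes X}
\end{equation}
for $L,K\in\cat{A}$.

\begin{proposition}\label{prop-structure}
Let the cofibrations of $\cat{P}$ be generated by the maps $f(i)\pp g(i')$ with $i,i'\in I$. Call a map $w$ between cofibrant objects a weak equivalence if $H_X(w)$ is one for every cofibrant $X\in\cat{C}$. Then $\cat{P}$ is a monoidal cofibration category, and $f$ and $g$ are monoidal left Quillen functors.
\end{proposition}

\begin{proof}
The map $f(i)\pp g(i')$ is a cofibration for arbitrary cofibrations $i$ and $i'$ of $\cat{M}$, since this holds for generators and $f$, $g$ and $\otimes$ preserve colimits. Taking $i$ or $i'$ to be $\emptyset\to S$ shows that $f$ and $g$ preserve cofibrations, and that the unit is cofibrant. The isomorphism
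\[
(f(i_1)\pp g(i_1'))\pp(f(i_2)\pp g(i_2'))\cong f(i_1\pp i_2)\pp g(i_1'\pp i_2')
\]
shows that cofibrations are closed under pushout products.

Let $X$ be cofibrant. By~\eqref{eq-H1}, $H_X$ takes $f(i)\pp g(i')$ to the cofibration $i\pp F(i'\otimes X)$, so $H_X$ preserves cofibrations. Axioms (a) and (b) are now inherited from $\cat{D}$. The functors $H_Xf=-\otimes FX$ and $H_Xg=F(-\otimes X)$ are left Quillen, so $f$ and $g$ preserve weak equivalences between cofibrant objects.

To finish (c), let $w$ be a trivial cofibration. By~\eqref{eq-H2}, $fK\otimes w$ and $gK\otimes w$ are trivial cofibrations for all cofibrant $K\in\cat{A}$. By (a) and (b), so are $f(i)\pp w$ and $g(i)\pp w$ for $i\in I$. Applying this twice, so is $f(i)\pp g(i')\pp w$. The class of maps $c$ such that $H_X(c\pp w)$ is a trivial cofibration in $\cat{D}$ is closed under pushouts, transfinite compositions and retracts. It therefore contains all cofibrations, which proves~(c).

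By (c), for cofibrant $Y$ the map $Y\amalg Y\to fZ\otimes Y$ is a cofibration whose two components are trivial cofibrations. So the mapping cylinder $(fZ\otimes Y)\amalg_YY'$ of a map $Y\to Y'$ provides the factorization in~(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
Proposition~\ref{prop-bimodule} shows that (4) implies (1), and (1) implies (2) by definition. Proposition~\ref{prop-necessary} shows that (2) implies (3). Assume (3), and give $\cat{P}$ the structure that Proposition~\ref{prop-structure} associates to a left Quillen $\cat{M}$-functor $F$. Then $\theta_K$ is a weak equivalence for cofibrant $K$. By~\eqref{eq-H1}, this is exactly~(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-strict}]
Give the category the model structure in which the weak equivalences are the isomorphisms, and all maps are cofibrations and fibrations. It is tractable and strongly cofibrantly generated: take $J$ empty, and let $I$ consist of the maps $\emptyset\to K$ and $K\amalg K\to K$ for $K$ in a strong generator. Every locally presentable closed monoidal category is a monoidal cofibration category in the same way. So condition (3) of Theorem~\ref{thm-fixed} implies the invertibility condition of the corollary. The converse holds because isomorphisms are weak equivalences.
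\end{proof}

\section{The Eilenberg-Watts theorem}\label{sec-EW}

We now prove Theorem~\ref{thm-main}, so $\cat{M}$ is no longer assumed to be tractable or to have a cofibrant unit. Let $\cat{M}^\flat$ be the full subcategory of objects that are cofibrant or isomorphic to $S$. By the unit axiom, the tensor product of $\cat{M}^\flat$ preserves weak equivalences. The monoidal $\infty$-category $\cat{M}_\infty$ is its localization~\cite[Proposition~4.1.7.4]{HA}. We also recall that a left Quillen functor induces a left adjoint between underlying $\infty$-categories~\cite{mazel-gee}.

\begin{proposition}\label{prop-sufficient}
Suppose $\cat{V}$ is groupoidal.
\begin{enumerate}
\item If $\cat{M}$ is a model of $\cat{V}$, every left Quillen $\cat{M}$-functor between $\cat{M}$-model categories is homotopically strict.
\item Every colimit-preserving lax $\cat{V}$-linear functor between presentable $\cat{V}$-modules is linear.
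\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cat{A}=\cat{M}^\flat$ in the first case and $\cat{A}=\cat{V}$ in the second, so that $\cat{V}$ is a monoidal localization of $\cat{A}$. Pass to a universe in which all these categories are small; ``small colimit'' keeps its original meaning. Choose $\Sigma$ so that the local presheaves are those that factor through $\cat{V}^{\op}$ and take small colimits in $\cat{V}$ to limits. They are stable under $B\mapsto B(L\otimes-)$. The Yoneda embedding gives a monoidal functor $\cat{V}\to\overline{\cat{A}}$ that preserves small colimits. Since $\cat{V}$ is groupoidal, the transformation $\theta$ of Proposition~\ref{prop-admissible} is invertible on $\cat{V}$. In other words, every admissible presheaf inverts the maps $\theta_K$.

Let $F\colon\cat{C}\to\cat{D}$ be the given functor and $X\in\cat{C}$. In the first case, take $X$ cofibrant and compose $H_X$ with $\cat{D}\to\cat{D}_\infty$. In each variable, $H_X\langle L,K\rangle=L\otimes F(K\otimes X)$ induces a colimit-preserving functor on $\cat{V}$. This is clear in the second case. In the first, it is the restriction to $\cat{M}^\flat$ of a left Quillen functor, and it agrees there with the derived functor by the unit axioms for $\cat{C}$ and $\cat{D}$. Hence $\Map(H_X-,Y)$ is admissible for every $Y$. By the Yoneda lemma, $H_X(\theta_K)=\sigma_{K,X}$ is an equivalence.
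\end{proof}

For the converse, we need a model of $\cat{V}$ with enough point-set functors out of it. The existence of some model is due to Nikolaus and Sagave~\cite{nikolaus-sagave}. We start from Arakawa's theorem~\cite{arakawa} that every small monoidal $\infty$-category is a monoidal localization of a small ordinary monoidal category.

\begin{proposition}\label{prop-model}
For every presentably monoidal $\infty$-category $\cat{V}$, there are combinatorial monoidal model categories $\cat{M}$ and $\cat{N}$ with all objects cofibrant, and a monoidal transformation $\theta\colon f\to g$ between monoidal left Quillen functors $\cat{M}\to\cat{N}$, with the following properties. The category $\cat{M}$ is a model of $\cat{V}$, and if $\theta$ is a weak equivalence then $\cat{V}$ is groupoidal.
\end{proposition}

\begin{proof}
Choose $\kappa$ so that $\cat{V}$ is $\kappa$-compactly generated and $\cat{V}^\kappa$ is a monoidal subcategory. Write $\cat{V}^\kappa$ as a monoidal localization of a small ordinary category $\cat{A}$. The tensor product functor $\Env\cat{A}\to\cat{A}$ is monoidal and has the fully faithful right adjoint $K\mapsto(K)$. So each functor in
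\[
\lambda\colon\PSh(\Env\cat{A})\to\PSh(\cat{A})\to\PSh(\cat{V}^\kappa)\to\cat{V}
\]
is monoidal and has a fully faithful right adjoint. Thus $\lambda$ is the localization at a set of maps $\Lambda$, and the maps it inverts are closed under tensoring.

On simplicial presheaves on either $\Env\cat{A}$ or $\Cyl\cat{A}$, Day convolution is given by
\[
(X\otimes Y)(x)=\coprod_{x=x'\sqcup x''}X(x')\times Y(x''),
\]
where the coproduct runs over the decompositions of the index set of $x$ into two subsets. Indeed, both sides preserve colimits in each variable, and they agree on representables. The formula shows that the injective model structures, in which cofibrations and weak equivalences are objectwise, satisfy the pushout product axiom. They model the $\infty$-categories of presheaves with Day convolution, since they do so without the tensor product and the Yoneda embeddings are monoidal.

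Labelling all entries by $0$, or all by $1$, gives two monoidal functors $\Env\cat{A}\to\Cyl\cat{A}$ with a monoidal transformation between them. Left Kan extension gives $\theta\colon f\to g$ on simplicial presheaves. Let $|x|$ denote $x$ with its labels forgotten. Checking on representables again, we find
\[
(gX)(x)=X(|x|),\qquad
(fX)(x)=\begin{cases}X(|x|)&\text{if all labels of $x$ are $0$,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
So $f$ and $g$ preserve objectwise cofibrations and weak equivalences.

Represent $\Lambda$ by maps of simplicial presheaves on $\Env\cat{A}$, and let $\cat{M}$ be the left Bousfield localization at these maps. Let $\cat{N}$ be the localization of simplicial presheaves on $\Cyl\cat{A}$ at the maps $z\otimes f(s)$ and $z\otimes g(s)$, for $z$ representable and $s\in\Lambda$. In both cases the local equivalences are closed under tensoring and all objects are cofibrant, so the pushout product axiom follows by two-out-of-three. The monoid axiom holds because all objects are cofibrant, so both are strongly cofibrantly generated by~\cite[Theorem~4.1]{schwede-shipley}. By construction $\cat{M}_\infty\simeq\cat{V}$, and $f,g\colon\cat{M}\to\cat{N}$ are left Quillen.

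Now let $\theta'\colon f'\to g'$ be a monoidal transformation between colimit-preserving monoidal functors $\cat{V}\to\cat{W}$. Its restriction to $\cat{A}$ corresponds to a monoidal functor $\Cyl\cat{A}\to\cat{W}$, which extends to a colimit-preserving monoidal functor $h\colon\PSh(\Cyl\cat{A})\to\cat{W}$. We have $hf\simeq f'\lambda$ and $hg\simeq g'\lambda$, since these functors preserve colimits and agree on $\Env\cat{A}$. Hence $h$ factors through $\cat{N}_\infty$. For $K\in\cat{A}$, it takes $\theta_K$ to $\theta'_K$. So if $\theta$ is a weak equivalence, $\theta'$ is invertible on $\cat{V}^\kappa$, and therefore on $\cat{V}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Condition (1) implies (2) by Propositions~\ref{prop-sufficient} and~\ref{prop-bimodule}, and it implies (4) by Proposition~\ref{prop-sufficient}. Clearly (2) implies (3).

Take $\cat{M}$, $\cat{N}$ and $\theta$ as in Proposition~\ref{prop-model}. If (3) holds, then $\theta$ is a weak equivalence by Proposition~\ref{prop-necessary}, and (1) follows.

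Finally, assume (4). The induced transformation of functors $\cat{V}\to\cat{N}_\infty$ is an algebra over the product of $\cat{V}^\otimes$ with $[1]^\amalg$. The operad for a commutative algebra and a module is a suboperad of $[1]^\amalg$. Restricting to it makes $g$ a lax $\cat{V}$-linear functor $\cat{V}\to\cat{N}_\infty$, where $\cat{V}$ acts on the target through $f$. Its structure map is
\[
\theta_K\otimes gX\colon fK\otimes gX\to g(K\otimes X).
\]
By (4) with $X=S$, the map $\theta_K$ is invertible, and again (1) follows.
\end{proof}

The proof shows that one model suffices in condition (3), and that the single presentable target $\cat{N}_\infty$ suffices in Definition~\ref{defn-groupoidal}.

\section{Examples}\label{sec-examples}

In this section we apply the criterion and prove Theorem~\ref{thm-sharp}. We write $\Spc$ and $\Sp$ for the $\infty$-categories of spaces and spectra.

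\begin{proposition}\label{prop-generated}
Suppose $\cat{V}$ is generated under colimits and tensor products by dualizable objects, together with the images of colimit-preserving monoidal functors from groupoidal $\infty$-categories. Then $\cat{V}$ is groupoidal.
\end{proposition}

\begin{proof}
The objects $K$ for which a given $\theta_K$ is invertible are closed under colimits and tensor products, and they include these images. They also include the dualizable objects, by the usual argument: the inverse of $\theta_K$ is the transpose of $\theta_{K^\vee}$.
\end{proof}

Spaces are generated by the unit, while spectra and the derived category of $\mathbb{Z}$ are generated by its shifts. So we recover the main theorem of~\cite{hovey}. The proposition also applies to genuine $G$-spectra for a compact Lie group $G$, and to every monoidal Bousfield localization of any of these.

When compact objects are closed under the tensor product, dualizability is also necessary. This is the $\infty$-categorical counterpart of the theorem of L\'opez Franco mentioned in the introduction.

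\begin{corollary}\label{cor-compact}
Suppose $\cat{V}$ is stable and compactly generated, and the tensor product of two compact objects is compact. Then all models of $\cat{V}$ are homotopically self-contained if and only if every compact object is dualizable.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop-generated}. For the other, let $c$ be compact. The functor $\Hom(c,-)$ is lax linear, being right adjoint to a linear functor~\cite[Corollary~7.3.2.7]{HA}. It is exact, and it preserves coproducts because $d\otimes c$ is compact for all compact $d$. By Theorem~\ref{thm-main}(4), the map $K\otimes\Hom(c,S)\to\Hom(c,K)$ is an equivalence for all $K$. Thus $c$ is dualizable.
\end{proof}

A different source of examples is local constancy.

\begin{lemma}\label{lem-local}
Let $\cat{V}$ be a cartesian monoidal category or $\infty$-category, and $\theta\colon f\to g$ a monoidal transformation between monoidal functors $\cat{V}\to\cat{W}$. Suppose there is an equivalence $\phi\colon U\times T\to U\times C$ over $U$, and $\theta_C$ is invertible. Then $fU\otimes\theta_T$ is invertible.
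\end{lemma}

\begin{proof}
Cocommutative comonoids in $\ho\cat{W}$ form a category with finite products, given by $\otimes$. The functors $f$ and $g$ lift to product-preserving functors from $\ho\cat{V}$ to this category, and $\theta$ lifts too. Pulling back $g\phi$ along $\theta_U$ gives an isomorphism $\psi\colon fU\times gT\to fU\times gC$. By naturality,
\[
\psi\circ(fU\times\theta_T)=(fU\times\theta_C)\circ f\phi,
\]
and the right side is invertible.
\end{proof}

\begin{theorem}\label{thm-diagrams}
For a small $\infty$-category $\cat{B}$, the cartesian monoidal $\infty$-category $\Fun(\cat{B},\Spc)$ is groupoidal if and only if $\cat{B}$ is an $\infty$-groupoid. Consequently, all models of parametrized spaces or spectra over any base, with the fiberwise product or smash product, are homotopically self-contained.
\end{theorem}

\begin{proof}
A map in $\cat{B}$ gives a monoidal transformation between evaluation functors. By the Yoneda lemma, it is invertible only if the map is.

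Conversely, suppose $\cat{B}$ is an $\infty$-groupoid, and put $U_b=\Map(b,-)$. The $\infty$-category of diagrams over $U_b$ is equivalent to $\Spc$, by taking the fiber over the identity of $b$. So for any diagram $T$ we have $U_b\times T\simeq U_b\times C$ over $U_b$, where $C$ is constant at $T(b)$. Any $\theta$ is invertible on $C$, which is a colimit of copies of the unit. By Lemma~\ref{lem-local}, $fU_b\otimes\theta_T$ is invertible. The colimit of the $U_b$ is the unit, so $\theta_T$ is invertible.

Finally, $\Fun(\cat{B},\Sp)$ is generated by desuspensions of fiberwise suspension spectra, so it is groupoidal by Proposition~\ref{prop-generated}.
\end{proof}

Spectra over the circle already lie outside the duality criteria quoted in the introduction. The compact generator $c$ has an infinite wedge of spheres as its fiber, so it is not dualizable. Moreover $c\otimes c\simeq\bigvee_{\mathbb{Z}}c$ is not compact, so the right adjoint of the multiplication does not preserve colimits. In particular, the hypothesis on tensor products in Corollary~\ref{cor-compact} cannot be dropped.

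We end with equivariant homotopy theory. Let $G$ have prime order. Let $\cat{M}_1$ be the category of $G$-simplicial sets, with the monomorphisms as cofibrations and with weak equivalences tested on the fixed points of all subgroups. Let $\cat{M}_2$ be the category of simplicial presheaves on the orbit category, with the injective model structure. Both are combinatorial cartesian monoidal model categories in which all objects are cofibrant. By Elmendorf's theorem~\cite{elmendorf,stephan}, they are Quillen equivalent models of the same $\infty$-category. It is generated under colimits by the point and the free orbit $T$, which in $\cat{M}_2$ is the presheaf represented by $G/e$.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Restriction $X(G/G)\to X(G/e)$ is a monoidal transformation between monoidal left Quillen functors from $\cat{M}_2$ to simplicial sets. At $T$ it is the map $\emptyset\to G$. By Theorem~\ref{thm-fixed}, $\cat{M}_2$ is not homotopically right self-contained.

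Now let $F\colon\cat{C}\to\cat{D}$ be a left Quillen $\cat{M}_i$-functor, for $i=1$ or $2$, and let $X$ be cofibrant. Then $\sigma_{-,X}$ is a transformation of left Quillen functors on $\cat{M}_i$ that is invertible at the point. To prove that $F$ is homotopically strict, it is therefore enough to show that $\sigma_{T,X}$ is an isomorphism.

In both categories, $T\times T\cong T\times\coprod_G*$ over $T$. Apply Lemma~\ref{lem-local} to the functors $f,g\colon\cat{M}_i\to\cat{P}$ of Section~\ref{sec-model}, and then apply $H_X$. By \eqref{eq-H1} and~\eqref{eq-H2}, we find that
\[
T\otimes\sigma_{T,X}\ \text{ is an isomorphism.}
\]
In $\cat{M}_1$, the quotient of $T$ by its automorphism group $G$ is the point. Passing to the quotient in the first factor shows that $\sigma_{T,X}$ is an isomorphism. Hence $\cat{M}_1$ is homotopically self-contained by Proposition~\ref{prop-bimodule}.

In $\cat{M}_2$, take $\cat{D}=\Mod E'$, and regard $\sigma_{T,X}\colon T\times FX\to F(T\times X)$ as a map of presheaves. Since $T(G/e)$ is nonempty, this map is an isomorphism at $G/e$. Hence $G$ acts freely on $F(T\times X)(G/e)$. But $F(T\times X)(G/G)$ maps to the fixed points of this action, so it is empty, as is $(T\times FX)(G/G)$. Thus $\sigma_{T,X}$ is an isomorphism, and $\cat{M}_2$ is homotopically left self-contained by Proposition~\ref{prop-bimodule}.

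The two arguments for $\cat{M}_2$ apply verbatim to presheaves of sets, with the isomorphisms as weak equivalences.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arakawa} K.~Arakawa, \emph{Monoidal relative categories model monoidal $\infty$-categories}, arXiv:2504.20606.

\bibitem{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem{arkor-mcdermott} N.~Arkor and D.~McDermott, \emph{Presheaves and cocompletions in formal category theory}, arXiv:2604.22370.

\bibitem{beraldo-chen} D.~Beraldo and L.~Chen, \emph{Automorphic gluing}, arXiv:2204.09141.

\bibitem{brown} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

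\bibitem{day} B.~Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

\bibitem{eilenberg} S.~Eilenberg, \emph{Abstract description of some basic functors}, J. Indian Math. Soc. \textbf{24} (1960), 231--234.

\bibitem{elmendorf} A.~D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Amer. Math. Soc., 2017.

\bibitem{hovey-model} M.~Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.

\bibitem{hovey} M.~Hovey, \emph{The Eilenberg-Watts theorem in homotopical algebra}, arXiv:0910.3842.

\bibitem{johnstone} P.~T. Johnstone, \emph{Stone spaces}, Cambridge Univ. Press, 1982.

\bibitem{lee-park} J.~Lee and J.-S. Park, \emph{Enriched Morita theory of monoids in a closed symmetric monoidal category}, arXiv:2303.11883.

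\bibitem{lopez-franco} I.~L\'opez Franco, \emph{Hopf modules for autonomous pseudomonoids and the monoidal centre}, arXiv:0710.3853.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{mazel-gee} A.~Mazel-Gee, \emph{Quillen adjunctions induce adjunctions of quasicategories}, New York J. Math. \textbf{22} (2016), 57--93.

\bibitem{neuhauser} L.~Neuhauser, \emph{Rigid algebras and cospans}, arXiv:2506.22072.

\bibitem{nikolaus-sagave} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. \textbf{17} (2017), 3189--3212.

\bibitem{pastro-street} C.~Pastro and R.~Street, \emph{Doubles for monoidal categories}, Theory Appl. Categ. \textbf{21} (2008), 61--75.

\bibitem{ramzi} M.~Ramzi, \emph{Locally rigid $\infty$-categories}, arXiv:2410.21524.

\bibitem{schwede-shipley} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

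\bibitem{stephan} M.~Stephan, \emph{On equivariant homotopy theory for model categories}, Homology Homotopy Appl. \textbf{18} (2016), 183--208.

\bibitem{thomason} R.~W. Thomason, \emph{First quadrant spectral sequences in algebraic $K$-theory via homotopy colimits}, Comm. Algebra \textbf{10} (1982), 1589--1668.

\bibitem{walters-wood} R.~F.~C. Walters and R.~J. Wood, \emph{Frobenius objects in cartesian bicategories}, Theory Appl. Categ. \textbf{20} (2008), 25--47.

\bibitem{watts} C.~E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}

\end{document}
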